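# A short proof of the area estimates for inclusions in anisotropic plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morassi, Rosset and Vessella proved that the area of a fat inclusion in an anisotropic plate is comparable to the relative change in the work done by one boundary load. We give a short constructive proof, which includes the unique continuation estimate it needs. Under their dichotomy condition the plate equation reduces to a diagonal first-order system, even when the characteristic roots are double, so a first-order Carleman estimate suffices. The work identity replaces boundary regularity theory, and one chain of equal discs finishes the proof.

## 1. The theorem

### Setting

We use the setting of [1]. Boundary norms are computed after rescaling lengths so that $\rho_0=1$.

**The domain.** $\Omega\subset\mathbb R^2$ is a bounded domain with $|\Omega|\le M_1\rho_0^2$. Its boundary is of class $C^{1,1}$ with constants $\rho_0,M_0$. That is, in the disc of radius $\rho_0$ about any boundary point, after a rigid motion, $\Omega$ is given by $x_2>\psi(x_1)$, where $\psi(0)=\psi'(0)=0$ and $|\psi''|\le M_0/\rho_0$. The outer unit normal is $n$, and the unit tangent $\tau$ is $n$ rotated by $\pi/2$.

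**The material.** The plate tensor is $\mathbb P=\frac{h^3}{12}\mathbb C$, where $C_{ijkl}=C_{klij}=C_{lkij}$ and
$$\mathbb CX\cdot X\ge\gamma|X|^2\quad\text{for symmetric }X,\qquad \sum_{i,j,k,l}\sum_{q=0}^2\rho_0^q\|\nabla^qC_{ijkl}\|_\infty\le M .$$
With $\xi=(t,1)$ and summation over repeated indices, put
$$p(x,t)=C_{ijkl}(x)\xi_i\xi_j\xi_k\xi_l=a_0t^4+a_1t^3+a_2t^2+a_3t+a_4=a_0\prod_{j=1}^4(t-\lambda_j).$$
Let $\mathcal D=a_0^6\prod_{j<k}|\lambda_j-\lambda_k|^2$. This equals the quantity $|\det S|/a_0$ of [1], because $S$ is the Sylvester matrix of $p$ and $\partial_tp$. We assume the *dichotomy condition*:
$$\text{either }\ \mathcal D\ge\mu>0\ \text{ in }\Omega,\qquad\text{or }\ \mathcal D\equiv0\ \text{ in }\Omega .$$

**The inclusion.** $D\subset\Omega$ is measurable, $\operatorname{dist}(D,\partial\Omega)\ge d_0\rho_0$, and $D$ is *fat*:
$$|\{x\in D:\operatorname{dist}(x,\partial D)>h_1\rho_0\}|\ge\tfrac12|D| .$$
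Its plate tensor $\widetilde{\mathbb P}\in L^\infty$ has the same symmetries as $\mathbb P$. As quadratic forms on symmetric matrices, the two tensors satisfy one of the following almost everywhere:
$$\eta_0\mathbb P\le\widetilde{\mathbb P}-\mathbb P\le(\eta_1-1)\mathbb P,\qquad \eta_0>0,\ \eta_1>1;\tag{+}$$
$$-(1-\eta_1)\mathbb P\le\widetilde{\mathbb P}-\mathbb P\le-\eta_0\mathbb P,\qquad \eta_0>0,\ 0<\eta_1<1.\tag{−}$$

**The load.** The couple field $\widehat M\in L^2(\partial\Omega,\mathbb R^2)$ is nonzero and satisfies
$$\int_{\partial\Omega}\widehat M=0,\qquad \|\widehat M\|_{L^2(\partial\Omega)}\le F\|\widehat M\|_{H^{-1/2}(\partial\Omega)} .$$
It is supported in an open arc $\Gamma$ of a component $\Sigma$ of $\partial\Omega$, with
$$|\Gamma|\le(1-\delta_0)|\Sigma|.\tag{1}$$
In [1] this condition is written with $|\partial\Omega|$ in place of $|\Sigma|$. The two versions coincide when $\partial\Omega$ is connected. When it is disconnected, the condition has to be read as (1): Section 6 shows that the upper bound is otherwise false.

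Let $m$ be $\widehat M$ rotated by $\pi/2$. It has mean zero, and the same support and norms as $\widehat M$. The twisting and bending moments are $\widehat M_\tau=\widehat M\cdot n$ and $\widehat M_n=\widehat M\cdot\tau$. So the work of the load on a displacement $v$ is
$$\ell(v)=-\int_{\partial\Omega}\big(\widehat M_{\tau,s}\,v+\widehat M_n\,\partial_nv\big)=\int_{\partial\Omega}m\cdot\nabla v .$$
Put $\mathbb P_D=\mathbb P+\chi_D(\widetilde{\mathbb P}-\mathbb P)$. The displacements $w_0,w\in H^2(\Omega)$ without and with the inclusion are determined, up to affine functions, by
$$\int_\Omega\mathbb P\nabla^2w_0\cdot\nabla^2v=\ell(v)=\int_\Omega\mathbb P_D\nabla^2w\cdot\nabla^2v\qquad\text{for all }v\in H^2(\Omega).\tag{2}$$
The two works are $W_0=\ell(w_0)$ and $W=\ell(w)$.

**Theorem.** *In case* (+),
$$\frac{C_1\rho_0^2}{\eta_1-1}\,\frac{W_0-W}{W_0}\le|D|\le\frac{\eta_1}{\eta_0}\,C_2\rho_0^2\,\frac{W_0-W}{W_0}.$$
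*In case* (−),
$$\frac{\eta_1}{1-\eta_1}\,C_1\rho_0^2\,\frac{W-W_0}{W_0}\le|D|\le\frac{C_2\rho_0^2}{\eta_0}\,\frac{W-W_0}{W_0}.$$
*The constant $C_1>0$ depends only on $\gamma,M,d_0$. The constant $C_2$ depends only on $\gamma,M,\mu,M_0,M_1,\delta_0,F,h_1$, with $\mu$ omitted when $\mathcal D\equiv0$.*

### Previous work

For $C^{2,1}$ boundaries this is Theorem 3.1 of Morassi, Rosset and Vessella [1]. It extends their isotropic result [2], and the method goes back to work on conductors [3, 4, 5]. Besides an energy comparison and interior regularity, the proof in [1] has three main components.

1. A three spheres inequality, imported from [6]. There it is obtained by proving a second-order Carleman estimate and iterating it for a fourth-order product, in a form that absorbs arbitrary third-order terms.
2. A bound for the energy near $\partial\Omega$. This uses an imported global $H^3$ estimate for the Neumann problem, interpolation to $H^{5/2}$, a fractional Sobolev embedding, and [2, Lemma 7.1].
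3. A propagation argument with growing discs inside cones, several geometric cases, and two coverings by squares.

I know of no other proof of the theorem. The survey [7] follows the same scheme, and [8] adapts it to nanoplates. The paper [9] treats inclusions that need not be fat, using a doubling inequality for products of two second-order operators that agree at a point.

### What is new

Each of the three components is replaced by a shorter argument.

1. Both cases of the dichotomy lead to a diagonal first-order system (Lemma 1). For double roots, the divergence structure of the equation removes the troublesome third-order terms. No second- or fourth-order Carleman estimate is needed.
2. The identity $W_0=\int m\cdot\nabla w_0$ directly gives an interior point where the Hessian is large (Lemma 4). No boundary regularity of solutions is needed, and so $C^{1,1}$ boundaries suffice.
3. One chain of equal discs joins that point to one disc in $D$. There are no cones and no coverings.

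No lemma of [1] and no unique continuation result is assumed.

Several ingredients are classical. Diagonalising a planar system with simple characteristics is Carleman's method [10]; see [11] for first-order systems in plane elasticity. Lemma 2 is the usual weighted $\bar\partial$ argument. The null Lagrangian in Lemma 1 is familiar from isotropic plate theory. The energy comparison comes from [2, 3, 5], and chains of discs are standard [12].

## 2. Conventions and standard facts

Rescaling lengths, and multiplying both tensors by a constant, do not change $W/W_0$. So we take $\rho_0=1$ and $\mathbb P=\mathbb C$. The letters $c,C$ denote positive constants depending only on the data allowed in the statement being proved. A *solution* is a real $H^2$ weak solution of $\operatorname{div}\operatorname{div}(\mathbb P\nabla^2u)=0$.

We use two textbook results and one elementary geometric fact.

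**(R) Interior regularity.** A solution belongs to $H^4_{\rm loc}$, and its $H^4$ norm on a disc is bounded by its $H^2$ norm on the doubled disc. This is proved by difference quotients [13, §6]. Subtract an affine function and apply the Poincaré and Sobolev inequalities. It follows that $\nabla^2u$ is continuous and that, for $\rho\le5$ and $B_{2\rho}(x)\subset\Omega$,
$$\sup_{B_\rho(x)}|\nabla^2u|+\|\nabla^3u\|_{L^2(B_\rho(x))}\le \frac{C(\gamma,M)}{\rho}\,\|\nabla^2u\|_{L^2(B_{2\rho}(x))}.$$

**(T) Traces** [14, Theorem 1.5.1.2]. Given $f_0\in H^{3/2}(\partial\Omega)$ and $f_1\in H^{1/2}(\partial\Omega)$, there is $v\in H^2(\Omega)$ with $v=f_0$ and $\partial_nv=f_1$ on $\partial\Omega$, and
$$\|v\|_{H^2(\Omega)}\le C(M_0,M_1)\big(\|f_0\|_{H^{3/2}}+\|f_1\|_{H^{1/2}}\big).$$

**(G) The collar.** Let $r_0=1/(4+2M_0)$. The boundary has curvature at most $M_0$, and an interior tangent disc of radius $2r_0$ at every point. Hence
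$$(x,t)\mapsto x^t=x-t\,n(x)$$
is a Lipschitz homeomorphism of $\partial\Omega\times[0,r_0]$ onto the closed inner collar of width $r_0$. Its Jacobian is $|\partial_sx^t|\in[\frac12,\frac32]$, and $\operatorname{dist}(x^t,\partial\Omega)=t$. In particular $|\Sigma|\le2M_1/r_0$. The local graph representation also gives $|\Sigma|\ge1$.

For $0<r\le r_0$, the compact set
$$K_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\ge r\}$$
is connected. Indeed, it is the image of $\Omega$ under the continuous map $\pi_r$ that fixes $K_r$ and sends $x^t$ to $x^r$ for $t<r$.

## 3. A three-disc inequality

In this section constants depend only on $\gamma,M,\mu$. Call $L=\partial_1-\lambda(x)\partial_2$ *admissible* if $\lambda$ is a complex Lipschitz function with
$$|\lambda|+|\nabla\lambda|+|\operatorname{Im}\lambda|^{-1}\le C .$$
Write $\bar L=\partial_1-\bar\lambda\partial_2$. Since $\bar L-L=2i\operatorname{Im}\lambda\,\partial_2$, we have
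$$|\nabla z|\le C(|Lz|+|\bar Lz|)\ \text{ for complex }z,\qquad c|\nabla z|\le|\bar Lz|\le C|\nabla z|\ \text{ for real }z.\tag{3}$$

**Lemma 1.** *Let $u$ be a solution in $B_{10}$. There are complex functions $v_j\in H^1(B_5)$, at most seven, and admissible operators $L_j$, such that $v=(v_j)$ satisfies, almost everywhere in $B_5$,*
$$|L_jv_j|\le C|v|,\qquad c|\nabla^2u|\le|v|\le C\big(|\nabla^2u|+|\nabla^3u|\big).\tag{4}$$

*Proof.* The coefficients of $p$ are bounded and $a_0\ge\gamma$, so the roots are bounded. Ellipticity gives
$$\gamma\le p(x,\operatorname{Re}\lambda_j)\le C|\operatorname{Im}\lambda_j| .$$
So the roots form two conjugate pairs, uniformly away from the real axis.

*Case $\mathcal D\ge\mu$.* The roots are uniformly separated. By the implicit function theorem they can be labelled on the disc as functions with bounded gradients. Thus $L_j=\partial_1-\lambda_j\partial_2$ is admissible for $j=1,\dots,4$. Define
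$$q_j(t)=\prod_{k\ne j}(t-\lambda_k)=\sum_{i=0}^3q_{ji}t^i,\qquad v_j=\sum_{i=0}^3q_{ji}\,\partial_1^i\partial_2^{3-i}u .$$
Lagrange's interpolation formula $t^i=\sum_j\lambda_j^i\,q_j(t)/q_j(\lambda_j)$, for $0\le i\le3$, gives
$$\partial_1^i\partial_2^{3-i}u=\sum_{j=1}^4\frac{\lambda_j^i}{q_j(\lambda_j)}\,v_j,\qquad\text{so}\qquad|\nabla^3u|\le C\sum_{j=1}^4|v_j| .$$
Since $(t-\lambda_j)q_j=p/a_0$, the fourth-order part of $L_jv_j$ is $1/a_0$ times that of the plate equation. Therefore $|L_jv_j|\le C(|\nabla^2u|+|\nabla^3u|)$.

Let $v_5,v_6,v_7$ be the three second derivatives of $u$, and take $L_5=L_6=L_7=L_1$. Then (4) holds.

*Case $\mathcal D\equiv0$.* Now $p=a_0(t-\lambda)^2(t-\bar\lambda)^2$ with $\operatorname{Im}\lambda>0$. Define a real symmetric matrix $G$ by $G\xi\cdot\xi=\sqrt{a_0}\,|\xi_1-\lambda\xi_2|^2$. Then
$$(G\xi\cdot\xi)^2=\mathbb P(\xi\otimes\xi)\cdot(\xi\otimes\xi).$$
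Comparing coefficients gives
$$G_{11}=\sqrt{a_0},\qquad G_{12}=\frac{a_1}{4\sqrt{a_0}},\qquad G_{22}=\sqrt{a_4}.$$
So $G$ is bounded in $C^{1,1}$, and it is uniformly positive. Since $\lambda=(-G_{12}+i\sqrt{\det G})/G_{11}$, the operator $L=\partial_1-\lambda\partial_2$ is admissible.

The quadratic form $\mathbb PX\cdot X-(G\cdot X)^2$ on symmetric matrices vanishes at every $X=\xi\otimes\xi$. Under this substitution, the only linear relation among the six quadratic monomials in $X_{11},X_{12},X_{22}$ is $X_{11}X_{22}=X_{12}^2$. So the form equals $2\kappa\det X$ for some function $\kappa(x)$. Taking $X=I$ shows that $\kappa$ is bounded in $C^{1,1}$. Polarising, we get
$$\mathbb PX=(G\cdot X)\,G+\kappa\operatorname{cof}X,\qquad\operatorname{cof}X=\begin{pmatrix}X_{22}&-X_{12}\\-X_{12}&X_{11}\end{pmatrix}.$$

Put $f=G\cdot\nabla^2u$. The rows and columns of $\operatorname{cof}\nabla^2u$ are divergence free, so the plate equation becomes
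$$\operatorname{div}\operatorname{div}(fG)+\nabla^2\kappa\cdot\operatorname{cof}\nabla^2u=0 .$$
Differentiating the definition of $f$ gives
$$G\cdot\nabla^2(\partial_ku)=\partial_kf-\partial_kG\cdot\nabla^2u,\qquad k=1,2.$$
Since $|f|\le C|\nabla^2u|$, these identities show that each of the real functions $z_1=\partial_1u$, $z_2=\partial_2u$, $z_3=f$ satisfies
$$|G\cdot\nabla^2z_j|\le C\big(|\nabla z_1|+|\nabla z_2|+|\nabla z_3|\big).$$
Take $v_j=\bar Lz_j$ and $L_j=L$. Then $Lv_j=a_0^{-1/2}\,G\cdot\nabla^2z_j+O(|\nabla z_j|)$, and $|v_j|$ is comparable to $|\nabla z_j|$ by (3). This proves (4). ∎

**Lemma 2.** *Let $A=\{\frac12<|x|<5\}$. There are constants $k,\sigma_0,C>0$ such that, with $\varphi=|x|^{-k}$,*
$$\sigma\int e^{2\sigma\varphi}|v|^2\le C\int e^{2\sigma\varphi}|Lv|^2$$
*for all admissible $L$, all complex $v\in H^1_0(A)$ and all $\sigma\ge\sigma_0$.*

*Proof.* By density we may take $v\in C_c^\infty(A)$. Until $k$ is fixed, constants are independent of $k$ and $\sigma$. Put $z=e^{\sigma\varphi}v$ and
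$$X=Lz-\sigma(L\varphi)z=e^{\sigma\varphi}Lv,\qquad Y=\bar Lz+\sigma(\bar L\varphi)z .$$
Expanding the squares gives
$$|X|^2-|Y|^2=4\operatorname{Im}\lambda\,\operatorname{Im}(\partial_1\bar z\,\partial_2z)-2\sigma\operatorname{Re}\big(\bar L\varphi\;L|z|^2\big).$$
Note that
$$2\operatorname{Im}(\partial_1\bar z\,\partial_2z)=\partial_1\operatorname{Im}(\bar z\,\partial_2z)-\partial_2\operatorname{Im}(\bar z\,\partial_1z).$$
One integration by parts in each term therefore yields
$$\int\big(|X|^2-|Y|^2\big)\ge-C\int|z||\nabla z|+2\sigma\int\big(Q-C|\nabla\varphi|\big)|z|^2,$$
where $Q=\partial_1^2\varphi-2\operatorname{Re}\lambda\,\partial_1\partial_2\varphi+|\lambda|^2\partial_2^2\varphi$.

By (3), $|\nabla z|\le C(|X|+|Y|+\sigma|\nabla\varphi||z|)$. Hence the term $C|z||\nabla z|$ is at most $|X|^2+|Y|^2+C(1+\sigma|\nabla\varphi|)|z|^2$. The terms in $Y$ cancel, and we obtain
$$2\int|X|^2\ge\int\Big(2\sigma\big(Q-C|\nabla\varphi|\big)-C\Big)|z|^2 .$$

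For $\varphi=|x|^{-k}$ we have, on $A$,
$$Q=k|x|^{-k-2}\Big((k+2)\frac{|x_1-\lambda x_2|^2}{|x|^2}-1-|\lambda|^2\Big),\qquad|\nabla\varphi|\le5k|x|^{-k-2}.$$
Admissibility gives $|x_1-\lambda x_2|\ge c|x|$. So we can fix $k$ so large that $Q-C|\nabla\varphi|\ge5^{-k-2}$ on $A$. The lemma follows for all sufficiently large $\sigma$. ∎

**Lemma 3.** *There are $C\ge1$ and $\theta\in(0,1)$ with the following property. Let $0<\rho\le1$, let $u$ be a solution in $B_{10\rho}(x)\subset\Omega$, and put $e_s=\|\nabla^2u\|_{L^2(B_s(x))}$. Then*
$$e_{3\rho}\le C\,e_{2\rho}^{\,\theta}\,e_{10\rho}^{\,1-\theta}.$$

*Proof.* Translate and rescale to $x=0$, $\rho=1$. This preserves the hypotheses on the tensor. Take $v$ from Lemma 1, and $\chi\in C_c^\infty(A)$ with $\chi=1$ on $\{1\le|x|\le4\}$. Apply Lemma 2 to each $\chi v_j$ and sum. By (4),
$$\sigma\int e^{2\sigma\varphi}|\chi v|^2\le C\int e^{2\sigma\varphi}|\chi v|^2+C\int e^{2\sigma\varphi}|\nabla\chi|^2|v|^2 .$$
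For $\sigma$ at least some constant $\sigma_1$, the first term on the right is absorbed. Since $\varphi$ decreases with $|x|$, it follows that
$$\|v\|_{L^2(B_3)}\le C\big(e^{a\sigma}\|v\|_{L^2(B_1)}+e^{-b\sigma}\|v\|_{L^2(B_5)}\big),$$
where $a=2^k-3^{-k}$ and $b=3^{-k}-4^{-k}$ are positive. By (4) and (R),
$$e_3\le C\big(\exp(a\sigma)\,e_2+\exp(-b\sigma)\,e_{10}\big)\qquad(\sigma\ge\sigma_1).$$
If $e_2=0$, let $\sigma\to\infty$. Otherwise take $\sigma=\sigma_1+(a+b)^{-1}\log(e_{10}/e_2)$. This gives the claim with $\theta=b/(a+b)$. ∎

## 4. An interior point where the Hessian is large

Put $E=\|\nabla^2w_0\|_{L^2(\Omega)}$. By (2), $\gamma E^2\le W_0\le CE^2$.

**Lemma 4.** *We have $E>0$. There are $r_1\in(0,r_0]$ and $c>0$, depending only on $\gamma,M,M_0,M_1,\delta_0,F$, such that*
$$\max_{K_{r_1}}|\nabla^2w_0|\ge cE .$$

*Proof.* We first prove
$$\|m\|_{H^{-1/2}(\partial\Omega)}\le CE,\tag{5}$$
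an estimate due to [2, Lemma 7.1]. It implies $E>0$.

By (1), $\Sigma\setminus\Gamma$ contains an arc of length $\delta_0$. Let $\zeta$ be the symmetric tent function on this arc with $\int_\Sigma\zeta=1$. Given $g\in H^{1/2}(\partial\Omega,\mathbb R^2)$, the function
$$g\cdot\tau-\zeta\int_\Sigma g\cdot\tau$$
has integral zero on the closed curve $\Sigma$. So it is the arclength derivative of a function $f_0\in H^{3/2}(\Sigma)$ of mean zero.

Apply (T) with data $(f_0,\,g\cdot n)$ on $\Sigma$ and zero data on the other components. The resulting $v$ satisfies $\nabla v=g$ on $\Gamma$. Since $n,\tau,\zeta$ are Lipschitz, it also satisfies $\|v\|_{H^2}\le C\|g\|_{H^{1/2}}$. Hence
$$\int_{\partial\Omega}m\cdot g=\ell(v)=\int_\Omega\mathbb P\nabla^2w_0\cdot\nabla^2v\le CE\,\|g\|_{H^{1/2}},$$
which proves (5).

The hypothesis involving $F$ now gives $\|m\|_{L^2}\le CE$. Since $m$ has mean zero, every constant vector $q$ satisfies
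$$\gamma E^2\le W_0=\int_\Sigma m\cdot(\nabla w_0-q)\le CE\,\|\nabla w_0-q\|_{L^2(\Sigma)} .\tag{6}$$

Let $0<r\le r_0$. We compare $\nabla w_0$ on $\Sigma$ with its values on the parallel curve $\Sigma^r=\{x^r:x\in\Sigma\}\subset K_r$. Integration along normals, Cauchy–Schwarz and (G) give
$$\int_\Sigma|\nabla w_0(x)-\nabla w_0(x^r)|^2\,ds\le r\int_\Sigma\int_0^r|\nabla^2w_0(x^t)|^2\,dt\,ds\le2rE^2 .$$
(This holds for smooth functions, and so for $H^2$ functions by density.)

Choose $q$ to be the value of $\nabla w_0$ at one point of $\Sigma^r$. This curve has length at most $\frac32|\Sigma|\le C$. Hence $|\nabla w_0-q|\le C\max_{K_r}|\nabla^2w_0|$ on $\Sigma^r$. Inserting the last two bounds in (6), we get
$$E\le C\sqrt r\,E+C\max_{K_r}|\nabla^2w_0|,$$
with $C$ independent of $r$. Choose $r=r_1$ with $C\sqrt{r_1}\le\frac12$. ∎

## 5. Proof of the theorem

Multiply the load by a constant so that $E=1$. Then $\gamma\le W_0\le C$. Write
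$$H=\nabla^2w_0,\qquad|X|_{\mathbb P}^2=\mathbb PX\cdot X,\qquad J=\int_D|H|_{\mathbb P}^2 .$$

**Step 1. The change in work is comparable to $J$.** Suppose that $\alpha\mathbb P\le\widetilde{\mathbb P}-\mathbb P\le\beta\mathbb P$ with $\alpha>-1$. By (2), $W$ is the maximum of $2\ell(v)-\int_\Omega\mathbb P_D\nabla^2v\cdot\nabla^2v$, and $\ell(v)=\int_\Omega\mathbb PH\cdot\nabla^2v$. Therefore
$$W_0-W=\min_{v\in H^2(\Omega)}\Big(\int_\Omega|\nabla^2v-H|_{\mathbb P}^2+\int_D(\widetilde{\mathbb P}-\mathbb P)\nabla^2v\cdot\nabla^2v\Big).$$
For an upper bound take $v=w_0$. For a lower bound, discard the integral over $\Omega\setminus D$ and use on $D$ the identity
$$|X-H|_{\mathbb P}^2+\alpha|X|_{\mathbb P}^2=(1+\alpha)\Big|X-\frac{H}{1+\alpha}\Big|_{\mathbb P}^2+\frac{\alpha}{1+\alpha}|H|_{\mathbb P}^2 .$$
The result is
$$\frac{\alpha}{1+\alpha}J\le W_0-W\le\beta J .$$
In case (+), take $(\alpha,\beta)=(\eta_0,\eta_1-1)$ and note that $1+\eta_0\le\eta_1$. In case (−), take $(\alpha,\beta)=(\eta_1-1,-\eta_0)$. We obtain, respectively,
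$$\frac{\eta_0}{\eta_1}J\le W_0-W\le(\eta_1-1)J,\qquad\quad\eta_0J\le W-W_0\le\frac{1-\eta_1}{\eta_1}J .\tag{7}$$
It remains to prove that $C_1J/W_0\le|D|\le C_2J/W_0$.

**Step 2. The lower bound for $|D|$.** By (R), $|H|\le C(\gamma,M,d_0)$ on $D$. Hence $J\le C|D|$, and $J/W_0\le C(\gamma,M,d_0)\,|D|$.

**Step 3. The upper bound for $|D|$.** We may assume $|D|>0$. By fatness, $D$ then contains a disc $B_{h_1}(x_0)$. Lemma 4 gives a point $y\in K_{r_1}$ with $|H(y)|\ge c$. Set
$$r=\min(h_1,r_1),\qquad\rho=r/10,\qquad\varepsilon(x)=\|H\|_{L^2(B_{2\rho}(x))}\quad(x\in K_r).$$
Both $x_0$ and $y$ lie in $K_r$, and $\varepsilon(y)\ge c$ by (R).

Since $K_r$ is connected, it contains a chain $x_0,x_1,\dots,x_N=y$ with $|x_{i+1}-x_i|\le\rho$. Take such a chain with $N$ minimal. Its points of even index are then more than $\rho$ apart. The discs of radius $\rho/2$ about these points are disjoint and lie in $\Omega$, so $N\le3M_1/\rho^2$.

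We have $B_{2\rho}(x_{i+1})\subset B_{3\rho}(x_i)$ and $B_{10\rho}(x_i)\subset\Omega$. As $E=1$, Lemma 3 gives $\varepsilon(x_{i+1})\le C\varepsilon(x_i)^\theta$. Iterating,
$$c\le\varepsilon(y)\le C^{1/(1-\theta)}\,\varepsilon(x_0)^{\theta^N}.\tag{8}$$
Since $N$ is bounded in terms of the data, $\varepsilon(x_0)\ge c$. Finally, $B_{2\rho}(x_0)\subset D$ and $|D|\le M_1$, so
$$\frac{J}{W_0}\ge\frac{\gamma\,\varepsilon(x_0)^2}{W_0}\ge c\ge\frac{c}{M_1}|D| .$$
Together with (7), this proves the theorem. ∎

## 6. Two remarks

Neither remark is used in the proof.

**The rate in $h_1$ is not lost.** The propagation estimate of [1] has an explicit dependence on the radius, which our argument also gives. Let $0<s\le r_1$ and $x\in K_s$. Put
$$t_j=\min\big((21/20)^js,\ r_1\big),\qquad x_j=\pi_{t_j}(x).$$
Then $|x_{j+1}-x_j|\le t_j/20$, so $B_{t_{j+1}/5}(x_{j+1})\subset B_{3t_j/10}(x_j)$. Thus Lemma 3 applies at each step with $\rho=t_j/10$. Once $t_j=r_1$, continue to $y$ as in Step 3 with $r=r_1$. Now (8) holds with $N\le C(1+\log(1/s))$ and with constants independent of $s$. Hence
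$$\|\nabla^2w_0\|_{L^2(B_s(x))}\ge\exp(-Cs^{-C})\,\|\nabla^2w_0\|_{L^2(\Omega)} .$$

**Why (1) must refer to the component $\Sigma$.** Suppose $\partial\Omega$ is disconnected. Let $\Gamma$ be a component $\Sigma$ with one point removed. Then $|\Gamma|\le(1-\delta_0)|\partial\Omega|$ for a fixed $\delta_0>0$. Fix a disc $D\Subset\Omega$ and take $\widetilde{\mathbb P}=2\mathbb P$. We show that no uniform upper bound for $|D|$ holds.

Let $V$ be the space of mean-zero $L^2$ loads $m$ that vanish off $\Sigma$. By (T), a nonzero normal load gives a nonzero functional $\ell$. So the Hessians $\nabla^2w_0$ produced by $V$ form an infinite-dimensional space. Choose $m_k\in V$ whose Hessians are orthonormal in $L^2(\Omega)$. These Hessians tend weakly to zero. By (R) and Rellich's theorem they tend to zero strongly in $L^2(D)$. By (7), $(W_0-W)/W_0\to0$.

The load $\tau\chi_\Sigma$ belongs to $V$ and does no work, because $\int_\Sigma\tau\cdot\nabla v=0$ for every $v$. So replacing $m_k$ by $\tau\chi_\Sigma+\epsilon_km_k$, with $\epsilon_k>0$, leaves $(W_0-W)/W_0$ unchanged. If $\epsilon_k\to0$ fast enough, the ratios $\|m\|_{L^2}/\|m\|_{H^{-1/2}}$ of the new loads are bounded.

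Finally, loads with compact support in $\Gamma$ are dense in $V$, and both ratios are continuous in $L^2$ wherever $W_0>0$. We obtain loads supported in $\Gamma$, with $F$ and $\delta_0$ fixed, for which $(W_0-W)/W_0\to0$ while $|D|$ stays fixed.
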